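\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\resK}{\widetilde{K}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\charF}{char}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divi}{div}

\title{Tropically complete invariants of genus two and hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

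\begin{document}

\begin{abstract}
We ask how many algebraic invariants are needed so that their valuations determine the minimal Berkovich skeleton of a curve. First, we show that the answer in genus two is exactly four, in every characteristic and residue characteristic. Four explicit invariants work for all curves, whereas no three rational functions work on any dense open subset of the moduli space. Second, in residue characteristic other than two, three of our invariants tropicalize to global coordinates on the tropical moduli space. This answers a question of Cueto and Markwig.

Finally, for hyperelliptic curves of genus $g$ and the same residue characteristics, we prove that the least number of invariants lies between $3g-3+\lfloor g/5\rfloor$ and $4g-2$. Hence it equals the dimension of the moduli space only in genus one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

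Let $K$ be an algebraically closed field, complete with respect to a non-trivial non-Archimedean valuation $\val\colon K\to\RR\cup\{\infty\}$, with residue field $\resK$. The minimal Berkovich skeleton $\Gamma(X)$ of a smooth hyperelliptic curve $X$ over $K$ is a weighted metric graph. One may try to read it from three kinds of data:
\begin{enumerate}[(i)]
\item the valuations of the differences of the branch points of $X\to\PP^1$;
\item a faithful embedded tropicalization of $X$;
\item the valuations of the \emph{invariants} of $X$, that is, of regular functions on the coarse moduli space $H_g$ of hyperelliptic curves of genus $g$.
\end{enumerate}
Cueto and Markwig~\cite{CM} studied all three in genus two, where $H_2=M_2$. The third involves no choices, and it is our subject. The model case is genus one, where the skeleton is a cycle of length $\max\{0,-\val(j)\}$.

The third main result of Cueto and Markwig~\cite[Theorem 1.3]{CM} shows that the absolute Igusa invariants $j_1,j_2,j_3$ behave much worse. They define the tropicalization $f^{\trop}$ of an invariant $f$ as its negative valuation on a generic lift of a tropical curve. For $\charF\resK\neq2$, they prove that the tropicalizations of $j_1$, $j_2$ and $j_2-4j_3$ recover two of the three edge lengths, once the combinatorial type is known. They ask for three invariants that induce coordinates on each cell of $M_2^{\trop}$.

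Longer lists do recover the skeleton. Liu~\cite{Liu} expressed the type and the edge lengths through the Igusa forms $J_2,J_4,J_6,J_8,J_{10}$ of~\cite{Igusa} and the two further forms
\begin{equation}\label{eq:I}
I_4:=J_2^2-24J_4,\qquad I_{12}:=-J_2^2J_8-8J_4^3-27J_6^2+9J_2J_4J_6 .
\end{equation}
Helminck~\cite{Hel} extended these criteria to non-discrete valuations with $\charF\resK\neq 2$ and interpreted them tropically. The seven forms amount to six invariants. We determine the least possible number.

We say that a list $F=(f_1,\dots,f_N)$ of rational functions on $H_g$ \emph{determines skeleta on} a dense Zariski open set $U\subset H_g$ if all $f_i$ are regular on $U$ and
\[
\val F(X)=\val F(X')\quad\Longrightarrow\quad \Gamma(X)\cong\Gamma(X')\qquad\text{for all }X,X'\in U(K).
\]
If this holds for $U=H_g$, we call $F$ \emph{tropically complete}. No genericity is assumed, and the combinatorial type is not given in advance. Our main theorem is proved in Sections~\ref{sec:Igusa} and~\ref{sec:three}.

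\begin{theorem}\label{thm:main}
Let $K$ have arbitrary characteristic and residue characteristic.
\begin{enumerate}[(i)]
\item The following four invariants of genus two curves are tropically complete:
\[
\kappa_4:=\frac{I_4^5}{J_{10}^2},\qquad \kappa_6:=\frac{J_6^5}{J_{10}^3},\qquad \kappa_8:=\frac{J_8^5}{J_{10}^4},\qquad \kappa_{12}:=\frac{I_{12}^5}{J_{10}^6}.
\]
\item No three rational functions on $M_2$ determine skeleta on a dense open subset.
\end{enumerate}
\end{theorem}

Part (i) is a short deduction from Liu's formulas. The main work lies in part (ii). We show that three such functions would produce a finite map from the Igusa compactification of $M_2$ to $\PP^3$ under which certain boundary strata are full preimages of coordinate subspaces. This would force a form to vanish to an impossibly high order at the point corresponding to the theta graph.

The question of Cueto and Markwig asks for less than tropical completeness, and its answer is positive. For a tropical curve of genus two, let $b$ be the length of its bridge and let $\ell_1\le\ell_2\le\ell_3$ be the lengths of its other edges, where missing edges have length zero.

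\begin{theorem}\label{thm:coords}
Assume $\charF\resK\neq2$. On all of $M_2^{\trop}$ we have
\[
\kappa_4^{\trop}=4b+2\ell_1+2\ell_2+2\ell_3,\quad
\kappa_6^{\trop}=36b-7\ell_1+3\ell_2+3\ell_3,\quad
\kappa_{12}^{\trop}=12b+\ell_1+\ell_2+6\ell_3,
\]
and these three functions embed $M_2^{\trop}$ in $\RR^3$. Moreover, for every genus two curve, generic or not, the combinatorial type and the valuations of $\kappa_4,\kappa_6,\kappa_{12}$ determine all edge lengths.
\end{theorem}

In higher genus, Cowland Kellock~\cite{CK} gave an explicit finite list of invariants whose valuations determine the stable reduction of hyperelliptic curves over local fields of odd residue characteristic. Her invariants are indexed by trees with an ordering of their distances, and the number of these grows at least exponentially with $g$. Binary quintics are treated in~\cite{EHK}. In Section~\ref{sec:higher} we show that the correct order of growth is linear, and that $\dim H_g=2g-1$ invariants are far from enough.

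\begin{theorem}\label{thm:higher}
Let $g\ge2$ and assume $\charF\resK\ne2$.
\begin{enumerate}[(i)]
\item A list of rational functions that determines skeleta on a dense open subset of $H_g$ has at least $3g-3+\lfloor g/5\rfloor$ members.
\item There is a tropically complete list of $4g-2$ invariants. They are integer polynomials in the cross-ratios of the branch points, and they do not depend on $K$.
\end{enumerate}
\end{theorem}

Since $3g-3>2g-1$ for $g\geq3$, Theorems~\ref{thm:main} and~\ref{thm:higher} show that a tropically complete list of $\dim H_g$ invariants exists for no $g\ge2$. We do not determine the exact minimum for $g\ge3$. If the branch points are labeled, the exact minimum is $4g-2$ in every genus (Remark~\ref{rm:labeled}).

\section{Tropical moduli spaces}\label{sec:moduli}

In this section we fix notation and record two general lemmas. We write $\Lambda:=\val(K^*)$, a dense divisible subgroup of $\RR$.

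A stable tropical curve of genus two without a bridge is a point, a loop, a figure eight or a theta graph. A curve with a bridge has zero, one or two loops. The edge lengths therefore identify the tropical moduli space as
\begin{equation}\label{eq:M2trop}
M_2^{\trop}=\{(b,\ell_1,\ell_2,\ell_3)\in\RR^4:\ b\ge0,\ 0\le\ell_1\le\ell_2\le\ell_3,\ b\,\ell_1=0\}.
\end{equation}

For $g\geq 2$ we set $n:=2g+2$ and $d:=n-3=2g-1$. If $\charF K\neq2$, then $H_g=M_{0,n}/S_n$. We write a point of $M_{0,n}$ as $(\alpha_1,\dots,\alpha_{n-1},\infty)$, up to affine maps. A \emph{monomial} on $M_{0,n}$ is a Laurent monomial of degree zero in the differences $\alpha_i-\alpha_j$ with $i\neq j$. Up to sign, these are the products of cross-ratios, so $S_n$ permutes them. Modulo signs they form a lattice, whose dual real vector space we call $E$. Each $x\in M_{0,n}(K)$ defines a point $T(x)\in E$ by $\langle u,T(x)\rangle:=\val u(x)$. The closure of the set of these points is the $d$-dimensional fan $M_{0,n}^{\trop}$ of metric trees with $n$ labeled legs~\cite[Section 4.3]{MS}.

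\begin{lemma}\label{lm:tree}
Assume $\charF\resK\ne2$. Two hyperelliptic curves of genus $g\geq 2$ have isomorphic skeleta if and only if their trees of branch points lie in the same $S_n$-orbit.
\end{lemma}

\begin{proof}
The skeleton is the following double cover of the bounded part of the tree; see~\cite[Section 4]{CM} and~\cite{BBC}. Call an edge or leg odd if it has an odd number of legs on each side. An odd edge has one preimage, of half the length. Any other edge has two preimages, of the same length. A vertex meeting $2h+2>0$ odd edges and legs has one preimage, of weight $h$. Any other vertex has two preimages, of weight zero. So the unlabeled tree carries the same information as the skeleton together with its covering involution.

This involution acts by $-1$ on the first homology and fixes all points of positive weight. These properties characterize it. Indeed, consider an automorphism that acts trivially on homology and fixes all points of positive weight. It is the identity on the smallest connected subgraph containing all cycles: this is classical if the first Betti number is at least two, and a single cycle cannot be rotated because some point of positive weight is fixed. The rest of the graph consists of trees whose leaves have positive weight, so it is fixed as well.
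\end{proof}

The variety $M_{0,n}$ is the intersection of a linear space with a torus. By~\cite[Theorem 2.1]{DP} and its proof, its tropicalization map has a continuous section $T\mapsto w_T$. Here $w_T$ is the unique Shilov boundary point of the fiber over $T$, and it is a valuation of the function field. For a non-zero rational function $f$ we set $f^{\trop}(T):=-w_T(f)$. This is a continuous function on $M_{0,n}^{\trop}$, and it is $S_n$-invariant if $f$ is. If $T$ has edge lengths in $\Lambda$, then $f^{\trop}(T)=-\val f(x)$ for a generic lift $x$ of $T$, in agreement with~\cite[Section 7]{CM}.

\begin{lemma}\label{lm:dense}
Let $F$ and $G$ be lists of $N$ and $M$ invertible regular functions on an irreducible variety $U$. Let $V\subset\RR^N\times\RR^M$ be the tropicalization of the closure of $(F,G)(U)$. Then the pairs coming from points $x,x'\in U(K)$ with $\val F(x)=\val F(x')$ are dense in $V\times_{\RR^N}V$.
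\end{lemma}

\begin{proof}
The set $V$ is a finite union of $\Lambda$-rational polyhedra, hence so is the fiber product. Thus its points with coordinates in $\Lambda$ are dense. The lifts of a $\Lambda$-point of $V$ are Zariski dense in the closure of $(F,G)(U)$ by~\cite[Section 3.2]{MS}, so one of them comes from $U(K)$.
\end{proof}

\section{Igusa invariants and edge lengths}\label{sec:Igusa}

The goal of this section is to prove Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:coords}. We give $J_{2i}$ weight $2i$ and set
\[
S:=K[J_2,J_4,J_6,J_8,J_{10}]/(J_2J_6-J_4^2-4J_8),\qquad Q:=\Proj S.
\]
A \emph{form} is a homogeneous element of $S$. The threefold $Q$ is normal, and $M_2=\{J_{10}\ne0\}\subset Q$ in every characteristic~\cite{Igusa}. We will use the following subsets of the boundary:
\[
\Delta:=\{J_{10}=0\},\quad C:=\{J_{10}=I_{12}=0\},\quad p:=(1:0:0:0:0),\quad q:=(12:6:4:3:0).
\]

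\begin{lemma}\label{lm:C}
Over any algebraically closed field, $C$ is the image of $\PP^1$ under
\begin{equation}\label{eq:param}
(r:s)\longmapsto(r+12s:\ rs+6s^2:\ rs^2+4s^3:\ rs^3+3s^4:\ 0).
\end{equation}
The preimage of $p$ is $\{s=0\}$. Furthermore, $C\cap\{I_4=0\}=\{q\}$ and $C\cap\{J_6=J_8=0\}=\{p\}$.
\end{lemma}

\begin{proof}
The cubic $4\xi^3+J_2\xi^2+2J_4\xi+J_6$ has discriminant $16I_{12}$. In characteristic other than two, $I_{12}$ thus vanishes exactly when the cubic factors as $(\xi+s)^2(4\xi+r+4s)$, which gives~\eqref{eq:param}. In particular, \eqref{eq:param} satisfies the equations of $C$ over $\ZZ$.

In characteristic two these equations read $J_4^2=J_2J_6$ and $J_2^2J_8=J_6^2+J_2J_4J_6$. If $J_2\ne0$, we take $r=J_2$ and $s=J_4/J_2$. If $J_2=0$, then $J_4=J_6=0$ and the point is $q$, the image of $(0:1)$.

The remaining claims follow from the identities $I_4=r^2$ and $sJ_6-J_8=s^4$ along~\eqref{eq:param}.
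\end{proof}

Given $x\in Q(K)$, we scale its coordinates so that $\min_i\val(J_{2i})=0$. This defines the reduction $\tilde x\in Q(\resK)$ and the \emph{normalized valuation} $\nu(B):=\val B(x)\in[0,\infty]$ of each form $B$. We abbreviate
\[
A:=\nu(I_4),\qquad D:=\nu(I_{12}),\qquad Z:=\nu(J_{10}).
\]
The chart $J_2=1$ of $Q$ is an affine space with coordinates $y:=J_4$, $z:=J_8$ and $J_{10}$. Its origin is $p$, and on this chart
\begin{equation}\label{eq:chart}
J_6=y^2+4z,\qquad I_{12}=-z+y^3+36yz-27(y^2+4z)^2 .
\end{equation}
If $\tilde x=p$, it follows that
\begin{equation}\label{eq:nearp}
\min\{2\nu(J_4),\nu(J_8)\}=\min\{2\nu(J_4),D\}=\min\{\nu(J_6),D\}.
\end{equation}
To see this, call the left side $\rho$. All terms in~\eqref{eq:nearp} are at least $\rho$. If $\val z=\rho$ then $D=\rho$, and otherwise $2\val y=\nu(J_6)=\rho$.

We now recall Liu's theorem~\cite[Th\'eor\`eme 1 and Proposition 2]{Liu}. We use Lemma~\ref{lm:C} to phrase his conditions in terms of $\tilde x$.

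\begin{theorem}[Liu]\label{thm:Liu}
Let $X$ be a smooth genus two curve with moduli point $x$.
\begin{enumerate}[(1)]
\item If $\tilde x\notin\Delta$, then $\Gamma(X)$ is a point.
\item If $\tilde x\in\Delta\smallsetminus C$, then $\Gamma(X)$ is a loop of length $Z$.
\item If $\tilde x\in C\smallsetminus\{p,q\}$, then $\Gamma(X)$ is a figure eight with $\ell_2=\min\{D,Z/2\}$ and $\ell_2+\ell_3=Z$.
\item If $\tilde x=p$, then $\Gamma(X)$ is a theta graph with
\[
\ell_1=\min\{\nu(J_4),D/2,Z/3\},\quad \ell_2=\min\{D-\ell_1,(Z-\ell_1)/2\},\quad \ell_1+\ell_2+\ell_3=Z.
\]
\item If $\tilde x=q$, then $\Gamma(X)$ has a bridge. If $Z\le\min\{3A,D\}$, it has no loop and $b=Z/12$. If $D\le3A$ and $D<Z$, it has one loop, of length $Z-D$, and $b=D/12$. If $3A<\min\{D,Z\}$, it has two loops, with $b=A/4$, $\ell_2=\min\{D-3A,(Z-3A)/2\}$ and $\ell_2+\ell_3=Z-3A$.
\end{enumerate}
\end{theorem}

\begin{remark}
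Liu treats discrete valuations of any residue characteristic, and Helminck~\cite{Hel} treats our fields $K$ when $\charF\resK\ne2$. The general case reduces to the discrete one as follows.

The stable model of $X$ descends to a finitely generated subring $R$ of the valuation ring of $K$. We may assume that $R$ contains the scaled $J_{2i}$ and a non-zero element of positive valuation. We may also assume that the singular subscheme of the model is a disjoint union of schemes $\Spec R/(t_e)$, one for each edge $e$, so that $e$ has length $\val(t_e)$. The theorem is then a statement about the dual graph and finitely many comparisons $\val(a)\le\val(a')$ with $a,a'\in R$. Enlarge $R$ so that in each such pair one element divides the other. The localization of $R$ at the center of $\val$ is dominated by a discrete valuation ring of its fraction field~\cite[Proposition 7.1.7]{EGA}. This discrete valuation gives the same dual graph as $\val$, and the same outcome in each comparison.
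\end{remark}

The five cases can be merged into one set of formulas, in which $J_2$ and $J_4$ no longer appear.

\begin{proposition}\label{pr:formulas}
For every smooth genus two curve we have
\begin{equation}\label{eq:formulas}
\begin{aligned}
12b&=\min\{3A,D,Z\}, & \ell_2&=\min\{D-12b-\ell_1,\ (Z-12b-\ell_1)/2\},\\
\ell_1&=\min\{\nu(J_6)/2,\ \nu(J_8)/2,\ D/2,\ Z/3\},\quad & \ell_3&=Z-12b-\ell_1-\ell_2 .
\end{aligned}
\end{equation}
If the skeleton is a theta graph, the term $\nu(J_8)/2$ may be omitted.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:C}, the expression for $12b$ is positive exactly when $\tilde x=q$. In that case it agrees with Theorem~\ref{thm:Liu}(5). Similarly, the expression for $\ell_1$ is positive exactly when $\tilde x=p$. In that case~\eqref{eq:nearp} shows that it agrees with Theorem~\ref{thm:Liu}(4), with or without the term $\nu(J_8)/2$. The formulas for $\ell_2$ and $\ell_3$ now specialize to those listed in each case of the theorem.
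\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $\kappa_i=N_i^5/J_{10}^{i/2}$, where $(N_4,N_6,N_8,N_{12})=(I_4,J_6,J_8,I_{12})$. Then
\begin{equation}\label{eq:kappa}
5\,\nu(N_i)=\val(\kappa_i)+iZ/2 .
\end{equation}
Since $p\ne q$, Lemma~\ref{lm:C} shows that $J_{10}$ and the four forms $N_i$ have no common zero on $Q(\resK)$. So one of these five forms has normalized valuation zero, and therefore
\[
Z=\max\{0,\ -2\val(\kappa_i)/i\ :\ i=4,6,8,12\}.
\]
Now~\eqref{eq:kappa} gives all $\nu(N_i)$, and~\eqref{eq:formulas} gives the point $\Gamma(X)$ of~\eqref{eq:M2trop}.
\end{proof}

The proof shows that $\Gamma(X)=\Phi(\val\kappa(X))$, where $\kappa:=(\kappa_4,\kappa_6,\kappa_8,\kappa_{12})$ and $\Phi$ is a map that does not depend on $K$. On $\RR^4$, the map $\Phi$ is continuous, piecewise linear and positively homogeneous.

\begin{proof}[Proof of Theorem~\ref{thm:coords}]
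We begin with the last statement. Since $J_6(q)=4\ne0$ in $\resK$, the forms $I_4,J_6,J_{10},I_{12}$ have no common zero on $Q(\resK)$. As above, the valuations of $\kappa_4,\kappa_6,\kappa_{12}$ determine $A$, $\nu(J_6)$, $D$ and $Z$. For a theta graph, Proposition~\ref{pr:formulas} gives $\ell_1$ without using $J_8$, and for all other types $\ell_1=0$. The other three formulas in~\eqref{eq:formulas} then give $b$, $\ell_2$ and $\ell_3$.

Next, let $X$ be any curve whose skeleton is a theta graph or a dumbbell with $\ell_1<\ell_2<\ell_3$. We claim that
\begin{equation}\label{eq:generic}
A=4b,\qquad \nu(J_6)=2\ell_1,\qquad D=12b+\ell_1+\ell_2,\qquad Z=12b+\ell_1+\ell_2+\ell_3 .
\end{equation}
The last two identities follow from~\eqref{eq:formulas} and $\ell_2<\ell_3$. For a theta graph we have $A=0$, while $D/2>\ell_1$ and $Z/3>\ell_1$ force $\nu(J_6)=2\ell_1$. For a dumbbell we have $\nu(J_6)=0$, while $D>12b$ and $Z>12b$ force $A=4b$. This proves the claim. Substituting~\eqref{eq:generic} in~\eqref{eq:kappa} yields the three stated formulas on a dense subset of $M_2^{\trop}$. They hold everywhere by continuity.

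Finally, $3\kappa_4^{\trop}-2\kappa_6^{\trop}=20(\ell_1-3b)$. Since $b$ and $\ell_1$ are non-negative and $b\,\ell_1=0$, this number determines both. Then $\kappa_4^{\trop}$ and $\kappa_{12}^{\trop}$ determine $\ell_2+\ell_3$ and $\ell_2+6\ell_3$.
\end{proof}

\begin{remark}
For $\charF\resK\neq 2$, the only thing that $\kappa_4,\kappa_6,\kappa_{12}$ fail to decide is whether the skeleton is a theta graph or a figure eight. The reason is that $J_6$ vanishes on $C$ at the point $r=-4s$ as well as at $p$. The next section shows that no other triple of functions avoids every such ambiguity.
\end{remark}

\section{Three invariants do not suffice}\label{sec:three}

In this section we prove Theorem~\ref{thm:main}(ii). We assume throughout that $F=(f_1,f_2,f_3)$ determines skeleta on a dense open set $U\subset M_2$, and we derive a contradiction. We may replace any zero function by $1$, and we shrink $U$ so that all $f_i$ and $\kappa_i$ are invertible on it.

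The first step removes the influence of the coefficients of $F$, by passing to the trivial valuation on $K$. If $x$ is a point of $Q$ with values in a field extension of $K$ that carries a real valuation $w$, we define $\nu$, $A$, $D$ and $Z$ as in Section~\ref{sec:Igusa}. If $x$ lies in $U$, we define $\Gamma(x)=(b,\ell_1,\ell_2,\ell_3)$ by~\eqref{eq:formulas}. As before, $\Gamma(x)=\Phi(w(\kappa(x)))$.

\begin{lemma}\label{lm:trivial}
The functions $f_1,f_2,f_3$ are algebraically independent. Moreover, let $x,x'$ be points of $U$ over extensions of $K$ with real valuations $w,w'$ that are trivial on $K$. If $w(F(x))=w'(F(x'))$, then $\Gamma(x)=\Gamma(x')$.
\end{lemma}

\begin{proof}
Let $V\subset\RR^3\times\RR^4$ be the tropicalization of the closure of $(F,\kappa)(U)$, with projections $\pi_1$ and $\pi_2$. By Lemma~\ref{lm:dense}, the map $\Phi\circ\pi_2$ is constant on the fibers of $\pi_1|_V$. So it equals $\varphi\circ\pi_1$ for a map $\varphi$ on $\pi_1(V)$. Cover $V$ by finitely many closed polyhedra on which $\Phi\circ\pi_2$ is affine. Then $\varphi$ is affine on the projection of each of them.

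By~\eqref{eq:chart}, the functions $J_4,I_{12},J_{10}$ are coordinates on the open polydisc of points reducing to $p$. By Theorem~\ref{thm:Liu}(4), each theta graph with lengths in $\Lambda$ therefore occurs on a non-empty subset of $M_2(K)$ that is open in the valuation topology. Such a set meets $U$. Thus the image of $\varphi$ has dimension three, and so does $\pi_1(V)$. It follows that $F$ is dominant and $\pi_1(V)=\RR^3$. Being affine on each member of a finite cover of $\RR^3$ by closed polyhedra, $\varphi$ is Lipschitz.

The vectors $a:=w((F,\kappa)(x))$ and $a':=w'((F,\kappa)(x'))$ lie in the tropicalization of the same variety for the trivial valuation. This is the recession fan of $V$ by~\cite[Theorem 3.5.6]{MS}. So $V$ contains half-lines $a_0+sa$ and $a_0'+sa'$, where $s\geq 0$. Since $\pi_1(a)=\pi_1(a')$, the difference $\Phi\pi_2(a_0+sa)-\Phi\pi_2(a_0'+sa')$ is bounded. Dividing by $s$ and letting $s\to\infty$ gives $\Phi\pi_2(a)=\Phi\pi_2(a')$.
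\end{proof}

The second step shows that $F$ comes from a homogeneous system of parameters of $S$.

\begin{proposition}\label{pr:toric}
There are forms $B_0,B_1,B_2,B_3$ of the same weight $2m>0$, without common zeros on $Q$, such that $B_0$ is a scalar multiple of a power of $J_{10}$, and the ratios $B_i/B_0$ generate a subgroup of finite index in the group of Laurent monomials in $f_1,f_2,f_3$.
\end{proposition}

\begin{proof}
The field $L:=K(M_2)$ is a finite extension of $L_0:=K(f_1,f_2,f_3)$. In this proof, $w$ ranges over all real valuations of $L$ that are trivial on $K$, including the trivial one. We write $Z(w)$ for the corresponding normalized valuation of $J_{10}$. Since $Z=12b+\ell_1+\ell_2+\ell_3$, Lemma~\ref{lm:trivial} shows that
\begin{equation}\label{eq:Zw}
Z(w)\text{ depends only on }w(F)\in\RR^3 .
\end{equation}
For each integer $k\ge0$ we set
\[
R_k:=\{h\in L:\ w(h)\ge-kZ(w)\text{ for all }w\}.
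\]
If $B$ is a form of weight $10k$, then $w(B/J_{10}^k)=\nu(B)-kZ(w)$, so $B/J_{10}^k\in R_k$. Conversely, let $0\neq h\in R_k$. The divisorial valuations of $Q$ give $\divi(h)+k\Delta\ge0$. Since $Q$ is normal and $J_{10}$ is prime in $S$, this means that $hJ_{10}^k\in S_{10k}$. Hence $R:=\bigoplus_kR_k$ is a Veronese subring of $S$, and $\Proj R=Q$.

We claim that $R_k\cap L_0$ is spanned by Laurent monomials in $F$. Let $h\in R_k\cap L_0$. If $w$ extends the order of vanishing along a prime divisor of the torus $\Spec K[F^{\pm1}]$, then $w(F)=0$. Comparison with the trivial valuation in~\eqref{eq:Zw} gives $Z(w)=0$, so $w(h)\geq 0$. Thus $h$ is a Laurent polynomial. Now let $w$ be arbitrary, and let $w'$ extend the monomial valuation of $L_0$ with $w'(F)=w(F)$. Each monomial $F^a$ occurring in $h$ satisfies
\[
w(F^a)=w'(F^a)\ge w'(h)\ge-kZ(w')=-kZ(w).
\]
So $F^a\in R_k$, which proves the claim.

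Consequently, $R':=\bigoplus_k(R_k\cap L_0)$ is the semigroup ring of the cone over the rational polyhedron
\[
P:=\{a\in\RR^3:\ \textstyle\sum_i a_i\divi(f_i)+\Delta\ge0\}.
\]
This polyhedron is bounded, because a non-constant function on $Q$ has a pole.

Next, we show that $R$ is integral over $R'$. Let $h\in R_k$, and extend a given $w$ to an algebraic closure of $L$. For each $L_0$-embedding $\sigma$ of $L$ in this closure, \eqref{eq:Zw} gives $w(\sigma h)\ge-kZ(w\circ\sigma)=-kZ(w)$. Hence the minimal polynomial $h^e+c_1h^{e-1}+\dots+c_e$ of $h$ over $L_0$ has $c_j\in R_{jk}\cap L_0$, as required.

It follows that $\dim P=3$ and that there is a finite surjective morphism from $Q$ to the toric threefold $Y:=\Proj R'$ of $P$. Push-forward of Weil divisors maps $\Cl(Q)\otimes\QQ$ onto $\Cl(Y)\otimes\QQ$. The group $\Cl(Q)$ is cyclic, because the set $\{J_2=0\}$ is irreducible and its complement is an affine space. The rank of $\Cl(Y)$ is the number of facets of $P$ minus three~\cite[Section 3.4]{Fulton}. We conclude that $P$ is a simplex.

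Let $a_0,\dots,a_3$ be its vertices. Choose $k>0$ with all $ka_i$ integral, and set $B_i:=J_{10}^kF^{ka_i}\in S_{10k}$. Their ratios generate a subgroup of finite index, as claimed. Each monomial of $R'$ has a power that is a product of $B_i$'s. Thus $R$ is integral over $K[B_0,\dots,B_3]$, and the $B_i$ have no common zeros. In particular, a power of the prime element $J_{10}$ is a product of $B_i$'s. So one of them, which we call $B_0$, is a scalar multiple of a power of $J_{10}$.
\end{proof}

We obtain a finite surjective morphism $B:=(B_0:\dots:B_3)\colon Q\to\PP^3$. The third step carries Lemma~\ref{lm:trivial} to the boundary of $M_2$. Let $K'$ be the completed algebraic closure of $K(\!(t)\!)$, with its $t$-adic valuation $w$. We define two continuous functions from $Q(K')$ to $[0,\infty]$:
\[
\gamma:=\min\{D,Z/2\},\qquad \theta:=\min\{\nu(J_6)/2,\ \nu(J_8)/2,\ D/2,\ Z/3\}.
\]
By Lemma~\ref{lm:C}, the function $\gamma$ is infinite exactly on $C$, and $\theta$ is infinite exactly at $p$.

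\begin{lemma}\label{lm:boundary}
Let $x,x'\in Q(K')$ satisfy $B(x')=\lambda\cdot B(x)$, where $\lambda$ is a diagonal matrix whose diagonal entries have valuation zero. Then $\gamma(x)=\gamma(x')$ and $\theta(x)=\theta(x')$.
\end{lemma}

\begin{proof}
On $U$, the formulas~\eqref{eq:formulas} give $\theta=\ell_1$ and $12b+\ell_1+\ell_2=\min\{D,(Z+12b+\ell_1)/2\}$. Hence $\gamma=\min\{12b+\ell_1+\ell_2,Z/2\}$, and both $\gamma$ and $\theta$ are functions of $\Gamma$. If $x,x'\in U(K')$, then $w(F(x))=w(F(x'))$ by Proposition~\ref{pr:toric}, and Lemma~\ref{lm:trivial} applies.

For the general case, fix $\lambda$. The locus $\{B(x')=\lambda\cdot B(x)\}$ in $Q\times Q$ is locally cut out by three equations, so each of its components has dimension at least three. Both projections of this locus to $Q$ are finite. Thus each component dominates both factors, and $U\times U$ is Zariski dense in the locus. It is then also dense in the valuation topology on $K'$-points. The lemma follows by continuity.
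\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lm:boundary} to points of $Q(K)$ and matrices $\lambda$ with diagonal entries in $K^*$. It shows that $C$ and $\{p\}$ are full preimages of torus-invariant subsets of $\PP^3$. Since $B$ is finite and surjective and $C$ is irreducible, $B(C)$ is a coordinate line and $B(p)$ is a coordinate point on it. The form $B_0$ vanishes on $C$. After renumbering the other three forms, we have equalities of sets
\begin{equation}\label{eq:flag}
C=\Delta\cap\{B_1=0\},\qquad \{p\}=C\cap\{B_2=0\},\qquad\text{and}\quad B_3(p)\ne0 .
\end{equation}

We now work on the plane $\{J_2=1,\ J_{10}=0\}$ with coordinates $y,z$, and we write $e:=I_{12}$. By~\eqref{eq:chart}, the completed local ring at $p$ is $K[\![y,z]\!]=K[\![y,e]\!]$. The \emph{order} of a power series will be its lowest degree, where $\deg y=1$ and $\deg z=2$. Since $e+z$ has order three, we get the same order if we use $\deg y=1$ and $\deg e=2$.

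By~\eqref{eq:flag}, in this ring $B_3$ is a unit and $B_1$ is a unit times a power of $e$. We make two observations about $B_2$.
\begin{enumerate}[(a)]
\item \emph{The series $B_2|_{e=0}\in K[\![y]\!]$ has order exactly $m$.} Indeed, the pull-back of $B_2$ under~\eqref{eq:param} is a binary form of degree $m$ that vanishes only at $s=0$, so it is a non-zero multiple of $s^m$. For $r=1$, the function $y=(s+6s^2)/(1+12s)^2$ is a uniformizer at $s=0$.
\item \emph{The series $B_2$ has order at most $2m/3$.} Indeed, a monomial $J_2^{h}J_4^iJ_6^jJ_8^k$ of weight $2m$ has $2i+3j+4k\le m$. It restricts to $y^i(y^2+4z)^jz^k$, which is homogeneous of degree $i+2j+2k\le2m/3$. So $B_2$ is a polynomial of degree at most $2m/3$, and it is non-zero by (a).
\end{enumerate}

By (a) and Weierstrass preparation, $B_2$ is a unit times
\[
W(y,e)=y^m+c_1(e)y^{m-1}+\dots+c_m(e),\qquad c_i\in eK[\![e]\!].
\]
By (b), the order of $W$ is less than $m$. This means that $w(c_i(t^2))<i$ for some $i$. Choose $\mu\in K\smallsetminus\{0,1\}$. The coefficients of the polynomial $W(y,t^2)-\mu\,c_m(t^2)\in K'[y]$ have the same valuations as those of $W(y,t^2)$. By its Newton polygon, it has a root $y_0$ with $0<w(y_0)<1$.

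Let $x$ and $x'$ be the points of $\Delta(K')$ reducing to $p$ whose coordinates $(y,e)$ are $(0,t^2)$ and $(y_0,t^2)$, respectively. Then $W(x')=\mu\,W(x)$, so each $B_i$ has the same valuation at $x$ and at $x'$. Lemma~\ref{lm:boundary} gives $\theta(x)=\theta(x')$. On the other hand, \eqref{eq:nearp} shows that $\theta=\min\{w(y),w(e)/2\}$ at both points. Thus $\theta(x)=1$ and $\theta(x')=w(y_0)<1$, a contradiction.
\end{proof}

\section{Hyperelliptic curves of higher genus}\label{sec:higher}

In this section we prove Theorem~\ref{thm:higher}. We assume $\charF\resK\ne2$ and use the notation $n=2g+2$ and $d=2g-1$ of Section~\ref{sec:moduli}. By Lemma~\ref{lm:tree}, knowing the skeleton is the same as knowing the tree of branch points up to relabeling.

\subsection{Proof of the lower bound}\label{ss:lower}

The obstruction is topological. It is modeled on the proof of the van Kampen--Flores theorem by the Borsuk--Ulam theorem; see~\cite[Chapter 5]{Mat}.

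Suppose that $F=(f_1,\dots,f_N)$ determines skeleta on $U$. We may assume that all $f_i$ are invertible on $U$. Apply Lemma~\ref{lm:dense} to the preimage of $U$ in $M_{0,n}$, with $G$ a basis of the lattice of monomials. The set $V$ contains $(w_T(F),T)$ for each tree $T$, and lying in one $S_n$-orbit is a closed condition on pairs of trees. Hence the continuous map
\[
F^{\trop}\colon M_{0,n}^{\trop}/S_n\longrightarrow\RR^N
\]
is injective. Theorem~\ref{thm:higher}(i) now follows from the Borsuk--Ulam theorem and the next result.

\begin{proposition}\label{pr:sphere}
Let $N_0:=3g-3+\lfloor g/5\rfloor$. There is a continuous map $\xi\mapsto T_\xi$ from the sphere of dimension $N_0-1$ to $M_{0,n}^{\trop}/S_n$ such that $T_\xi\ne T_{-\xi}$ for all $\xi$.
\end{proposition}

\begin{proof}
Set $k:=2\lfloor g/5\rfloor$ and $m:=g+1-\lfloor g/5\rfloor$. Then
\[
2m+k=n,\qquad m\ge\max\{3,2k+1\},\qquad m+2(m-3)+2k=N_0 .
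\]
Let $W_j\subset\RR^{2j+1}$ be the set of vectors whose median coordinate is zero. Such a vector has at most $j$ positive coordinates. The projection $W_j\to\RR^{2j+1}/\RR\mathbf 1$ is a homeomorphism that commutes with multiplication by real scalars. Therefore the points
\[
\xi=(a,\beta_4,\dots,\beta_m,c)\in\RR^m\times W_1^{m-3}\times W_k
\]
of maximum norm one form a sphere of dimension $N_0-1$, with antipodal map $\xi\mapsto-\xi$. We build $T_\xi$ in three steps.
\begin{enumerate}[(1)]
\item Start with three half-lines $\rho_1,\rho_2,\rho_3$ issuing from a point $o$. For $4\le j\le m$, attach a half-line $\rho_j$. If $\beta_j$ has a positive coordinate $\beta_{j,i}$, attach it at the point of $\rho_i$ at distance $\beta_{j,i}$ from $o$. Otherwise attach it at $o$.
\item For $1\le i\le m$, cut off $\rho_i$ at its point $o_i$ at distance $10i+a_i$ from $o$, and attach two legs at $o_i$.
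\item For each $i\le2k+1$ with $c_i>0$, attach one leg at the point of the path $[o,o_i]$ at distance $c_i$ from $o$. This uses at most $k$ legs. Attach further legs at $o$ until there are $n$ in total.
\end{enumerate}
On the closure of each sign pattern of $\xi$, the legs can be labeled so that the distances between their points of attachment vary continuously. Hence $T_\xi$ is continuous in $\xi$.

Suppose that there is an isomorphism $T_\xi\to T_{-\xi}$ of unlabeled trees. In both trees, the ends of the bounded part are $o_1,\dots,o_m$, and all other vertices lie within distance one of $o$. So the bounded edge at $o_i$ has length in $[10i-2,10i+1]$. These intervals are disjoint, so the isomorphism preserves each $o_i$. It then preserves $o$, which is the point common to the three paths joining $o_1,o_2,o_3$. It follows that $a=-a$, and that $\beta_j$ and $-\beta_j$ have the same positive part. Thus $a=0$ and all $\beta_j=0$. The paths $[o,o_i]$ now meet only at $o$, so $c$ and $-c$ also have the same positive part. We get $\xi=0$, which is not on the sphere.
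\end{proof}

\subsection{Proof of the upper bound}\label{ss:upper}

We construct $2d$ invariants, each with an expected valuation that depends only on the tree. On a cone of dimension $k$, at most $d-k$ of them will deviate from their expected valuation at any one point. The others will suffice to locate the tree.

To obtain integer coefficients, we use Noether normalization over $\ZZ$. It is due to Chinburg, Moret-Bailly, Pappas and Taylor and to Gabber, Liu and Lorenzini~\cite{CMPT,GLL}; see also~\cite{BE}. It states that if all fibers of a closed subscheme $\mathcal Z\subset\PP^r_\ZZ$ have dimension at most $e$, then there are $e+1$ homogeneous integer polynomials of the same positive degree that have no common zero on $\mathcal Z$ and define a finite morphism $\mathcal Z\to\PP^e_\ZZ$.

\smallskip
\noindent\textbf{Step 1: the expected valuations.}
Choose $M>(n!)^2\dim E$ monomials $u_1,\dots,u_M$ such that any $\dim E$ of them form a basis of $E^*$. Define $\phi\colon E\to\RR^M$ by
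\[
\phi_j(T):=\min_{\sigma\in S_n}\langle\sigma u_j,T\rangle .
\]
Up to sign, this is a max filter bank in the sense of~\cite{CIMP}. It separates $S_n$-orbits. Indeed, if $\phi(T)=\phi(T')$, then for each $j$ there are $\sigma,\sigma'$ with $\langle u_j,\sigma T-\sigma'T'\rangle=0$. Some pair $(\sigma,\sigma')$ occurs for $\dim E$ values of $j$, and then $\sigma T=\sigma'T'$.

Subdivide $M_{0,n}^{\trop}$ into finitely many relatively open rational cones $\tau$ on which the combinatorial type is constant and $\phi$ is linear. Let $W_{\tau,\tau'}$ be the linear span of $\phi(\tau)\cup\phi(\tau')$. Its dimension is at most $\dim\tau+\dim\tau'\le2d$. Choose $\lambda_1,\dots,\lambda_{2d}\in\ZZ_{>0}^M$ in general position, so that
\begin{equation}\label{eq:general}
\text{any }\dim W_{\tau,\tau'}\text{ of the }\lambda_i\text{ restrict to a basis of }W_{\tau,\tau'}^*,\quad\text{for all }\tau,\tau'.
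\end{equation}
Let $c$ be a positive common multiple of $1,\dots,n!$, and set $\psi_i:=c\,\lambda_i\cdot\phi$.

\smallskip
\noindent\textbf{Step 2: auxiliary lists of invariants.}
Let $G$ be a finite list of invariants, each written as a sum of monomials with repetitions allowed. We say that $G$ \emph{represents} a function $\psi$ on $E$ if two conditions hold. First, $\langle u,\cdot\rangle\ge\psi$ for every term $u$ of every member. Second, for each $T\in E$ some member has exactly one term $u$ with $\langle u,T\rangle=\psi(T)$.

Let $e_h$ be the $h$-th elementary symmetric function of the family $(\sigma u_j)_{\sigma\in S_n}$. The list $(e_h^{c/h})_{1\le h\le n!}$ represents $c\phi_j$. To check the second condition at $T$, take $h$ to be the number of $\sigma$ attaining the minimum in $\phi_j(T)$. If $G$ and $G'$ represent $\psi$ and $\psi'$, then the list of all pairwise products represents $\psi+\psi'$. Hence each $\psi_i$ is represented by some list $G_i$.

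\smallskip
\noindent\textbf{Step 3: initial forms.}
Fix a cone $\tau$ of dimension $k$, and root its tree at the leg $n$. Introduce a variable $z_{v,a}$ for each vertex $v$ and each child $a$ of $v$, where children may be legs, and set $z_{v,a_0}=0$ for one chosen child $a_0$ of each $v$. Let $Y_\tau$ be the open subscheme of the resulting affine space over $\ZZ$ on which $z_{v,a}\ne z_{v,a'}$ for $a\ne a'$. It has relative dimension $n-2=d+1$. Each monomial $u$ gives a unit $\bar u$ on $Y_\tau$: we replace $\alpha_i-\alpha_j$ by $z_{v,a}-z_{v,a'}$, where the legs $i$ and $j$ lie below distinct children $a$ and $a'$ of $v$.

For a term $u$ of a member $f\in G_i$, the function $\langle u,\cdot\rangle-\psi_i$ is linear and non-negative on $\tau$. Since $\tau$ is relatively open, it is either zero or positive throughout. Let $\bar f$ be the sum of $\bar u$ over the terms for which it is zero. For each $i$, some $\bar f$ with $f\in G_i$ is a single unit. So these functions define a morphism
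\[
\pi_\tau\colon Y_\tau\longrightarrow\prod_{i=1}^{2d}\PP_\ZZ^{|G_i|-1}.
\]

Let $x\in M_{0,n}(K)$ have $T(x)\in\tau$. Each vertex $v$ has a depth $\delta_v:=\val(\alpha_i-\alpha_j)$, where $i$ and $j$ lie below distinct children of $v$. Fix a splitting $\delta\mapsto t^\delta$ of the valuation. We define $z(x)\in Y_\tau(\resK)$ by letting $z_{v,a}$ be the residue of $t^{-\delta_v}(\alpha_i-\alpha_j)$, with $i$ below $a$ and $j$ below $a_0$. By construction,
\begin{equation}\label{eq:residue}
\text{the residue of }t^{-\psi_i(T(x))}f(x)\text{ equals }\bar f(z(x))\qquad\text{for all }f\in G_i.
\end{equation}

Consider the torus that rescales the variables at each vertex separately. It acts freely on $Y_\tau$, and its real cocharacter space is the space of depth vectors $(\delta_v)$. It acts on $\bar u$ by the character $\langle u,\cdot\rangle$, viewed as a linear function of the depths. The depth vectors that map to the span of $\tau$ form a rational subspace of dimension $k+1$, since a tree determines its depths up to a common constant. The corresponding subtorus acts on all $\bar f$ with $f\in G_i$ by the same character $\psi_i$, so $\pi_\tau$ is constant on its orbits.

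Let $\mathcal Z_\tau$ be the reduced closure of the image of $\pi_\tau$. Its fiber over $\QQ$ therefore has dimension at most $d-k$. It is integral, projective and flat over $\ZZ$, so the same bound holds for all fibers.

\smallskip
\noindent\textbf{Step 4: the invariants.}
We choose a homogeneous integer polynomial $P_i$ of positive degree on the $i$-th factor, for $1\le i\le2d$, such that for all $\tau$ and all $I\subset\{1,\dots,2d\}$,
\begin{equation}\label{eq:cut}
\text{all fibers of }\mathcal Z_\tau\cap\{P_i=0:\ i\in I\}\text{ have dimension at most }d-\dim\tau-|I|.
\end{equation}
A negative bound means that the set is empty.

Suppose that $P_1,\dots,P_{i-1}$ have been chosen. Let $\mathcal Z$ be one of the sets in~\eqref{eq:cut} with $I\subset\{1,\dots,i-1\}$ and with bound $e\ge0$. Take a finite morphism $\mathcal Z\to\PP^e_\ZZ$, and let $\mathcal Z'$ be the preimage of $(1:0:\dots:0)$. Then $\mathcal Z'$ is finite over $\ZZ$, and it meets every $e$-dimensional component of every fiber of $\mathcal Z$. The union of all the sets $\mathcal Z'$ projects to a closed subset of the $i$-th factor that is finite over $\ZZ$. By the case $e=0$ of Noether normalization, some $P_i$ has no zero on this subset. It vanishes identically on none of the components above, which completes the induction.

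We set $f_i:=P_i(G_i)$. These are $S_n$-invariant integer polynomials in the cross-ratios, and their construction does not involve $K$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}(ii)]
Let $x\in M_{0,n}(K)$ have $T(x)\in\tau$. By~\eqref{eq:residue}, we have
\begin{equation}\label{eq:expected}
\val f_i(x)=\deg(P_i)\,\psi_i(T(x))
\end{equation}
unless $P_i$ vanishes at $\pi_\tau(z(x))$. By~\eqref{eq:cut}, there are at most $d-\dim\tau$ such exceptional indices $i$.

Now let $x'$ be a second point, with $T(x')\in\tau'$ and $\val f_i(x')=\val f_i(x)$ for all $i$. The number of indices for which~\eqref{eq:expected} holds at both points is at least
\[
2d-(d-\dim\tau)-(d-\dim\tau')\ \ge\ \dim W_{\tau,\tau'} .
\]
For these indices, $\lambda_i$ vanishes on the vector $\phi(T(x))-\phi(T(x'))\in W_{\tau,\tau'}$. By~\eqref{eq:general}, this vector is zero. Hence $T(x)$ and $T(x')$ lie in the same $S_n$-orbit. By Lemma~\ref{lm:tree}, the $2d=4g-2$ invariants $f_i$ are tropically complete.
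\end{proof}

\begin{remark}\label{rm:labeled}
The least number of rational functions on $M_{0,n}$ whose valuations determine the \emph{labeled} tree is exactly $2d=4g-2$. Indeed, any two cones of $M_{0,n}^{\trop}$ span a space of dimension at most $2d$, so $2d$ monomials in general position suffice. Conversely, perform only step (1) in the proof of Proposition~\ref{pr:sphere}, with $m=n$. This gives a continuous map from the sphere of dimension $2d-1$ in $W_1^{n-3}$ to $M_{0,n}^{\trop}$ that separates antipodes. The argument of Subsection~\ref{ss:lower} then applies.
\end{remark}

For unlabeled branch points, the least size of a tropically complete list is one in genus one and four in genus two. Its exact value for $g\ge3$ remains open. Theorems~\ref{thm:main} and~\ref{thm:coords} show that it can exceed the least dimension of a Euclidean space in which the tropical moduli space embeds.

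\end{document}
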